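\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\Tt}{T_{\mathrm{terminal}}}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Type I blow up by comparison]{A comparison proof of type I blow up for the critical NLW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L05, 35B44, 35B51}
\keywords{critical wave equation, blowup, comparison principle, stable manifold}

\begin{abstract}
Krieger and Wong showed that, for the radial focusing quintic wave equation on $\R^{3+1}$, data above the stable manifold of the ground state have a canonical weak evolution which ends in finite time with unbounded free energy. We give a short proof, based on an explicit subsolution and the inequality $\ddot y\geq y^5$. As a by-product, the very first singularity is of type I for all but countably many heights above each point of the manifold.
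\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:main}
\Box u:=u_{tt}-\Delta u=u^5
\end{equation}
for radial functions on $\R^{3+1}$. Its free energy and its conserved energy are
\[
\Ef(u)=\frac12\int_{\R^3}\big(u_t^2+|\nabla u|^2\big)\,dx,\qquad
E(u)=\Ef(u)-\frac16\int_{\R^3}u^6\,dx .
\]
A singularity at a finite time $T$ is of \emph{type II} if $\Ef(u)$ stays bounded as $t\nearrow T$, and of \emph{type I} otherwise. Type II singularities do occur \cite{KST}. By the work of Duyckaerts-Kenig-Merle \cite{DKM4}, they all come from the concentration of static solutions $\pm W_\lambda$, where
\[
W(x)=\big(1+|x|^2/3\big)^{-\frac12},\qquad W_\lambda(x)=\lambda^{\frac12}W(\lambda x).
\]

Krieger-Schlag \cite{KS} constructed a codimension one manifold $\Sigma$ of data near $(W,0)$ whose solutions are global and stay near $W$, and Krieger-Nakanishi-Schlag \cite{KNS3} proved that data slightly above $\Sigma$ blow up. Krieger-Wong \cite{KW} continued such solutions through type II singularities by discarding the concentrating bubbles. Their main result \cite[Theorem 4.1]{KW} is that this \emph{canonical weak evolution} terminates in finite time, with unbounded free energy. They carry a localised virial identity across the singular times and run Levine's concavity argument \cite{Levine}. This is enough once the energy has become negative. If only one bubble is lost the energy may remain positive, and here they also need the exponential ejection from $\Sigma$ \cite[Proposition 1.2]{KNS3} and the one-pass theorem of \cite{KNS1}.

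Our aim is a proof which uses none of these tools. Let $v$ be the solution with data $\sigma\in\Sigma$, and let $g>0$ be the unstable mode of $W$. The key observation is that $v+\delta g$ is a \emph{subsolution} of \eqref{eq:main} with the data $\sigma+\delta(g,0)$. Since the fundamental solution of $\Box$ is positive, the weak evolution $\tu$ of these data stays above $v+\delta g$, both before and after any type II singularity. It follows that $y=\int(\tu-v)g\,dx$ satisfies $\ddot y\geq y^5$, so $\tu$ has a finite lifespan. Apart from the standard local theory, we quote only the results of \cite{DKM4} and \cite{KS} which define the weak evolution and $\Sigma$.

Both devices are classical. Comparison arguments for wave equations in dimension three go back to Keller \cite{Keller} and John \cite{John}; see Beceanu-Soffer \cite{BS} for a more recent use. Testing against a positive eigenfunction is Kaplan's method \cite{Kaplan}, applied to waves by Glassey \cite{Glassey}. The closest earlier argument is that of Karageorgis-Strauss \cite{KaSt}, who used this method for the convex nonlinearity $|u|^5$ and data strictly above the \emph{tangent plane} of the stable manifold. The subsolution is what allows us to treat $u^5$, data arbitrarily close to $\Sigma$, and the weak continuation.

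The proof is complete at the end of Section \ref{sec:above}. Section \ref{sec:first} is a supplement on the conjecture in \cite{KW} that the first singularity is generically of type I. We do not treat the separate result of \cite{KW} on data with energy below $E(W)$.

\section{The canonical weak evolution}\label{sec:weak}

Write $u[t]=(u(t),u_t(t))$, $\cH=\dot H^1\times L^2$ and $\langle f,h\rangle=\int_{\R^3}fh\,dx$. A \emph{solution} of \eqref{eq:main} on an interval $I$ is a Shatah-Struwe solution, so that $u[\cdot]\in C(I;\cH)$ and $u\in L^5_{\mathrm{loc}}(I;L^{10})$. Data in $\cH$ have a unique maximal solution, and $E$ is constant along it \cite{SS,KM}.

Suppose that a radial solution has a type II singularity at $T$. By \cite[Theorem 1]{DKM4} there are $(f_0,f_1)\in\cH$, an integer $N\geq1$, signs $\kappa_j\in\{\pm1\}$ and scales $\lambda_j(t)$ such that, as $t\nearrow T$,
\begin{equation}\label{eq:dkm}
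u[t]=\Big(f_0+\sum_{j=1}^N\kappa_jW_{\lambda_j(t)},\,f_1\Big)+o_{\cH}(1),
\qquad \lambda_1\to\infty,\quad \frac{\lambda_{j+1}}{\lambda_j}\to\infty .
\end{equation}
Following \cite{KW}, we restart the evolution at time $T$ from $(f_0,f_1)$, and do the same at every later type II singularity. This produces times $0=T_0<T_1<T_2<\cdots$. If some $T_i$ is $+\infty$ or a type I time, the process stops and $\Tt:=T_i$. Otherwise $\Tt:=\lim_i T_i$. The resulting function $\tu$ on $[0,\Tt)$, which is a solution on each $[T_i,T_{i+1})$, is the \emph{canonical evolution} of $u[0]$.

\begin{lem}\label{lem:weak}
The map $t\mapsto\tu[t]\in\cH$ is weakly continuous on $[0,\Tt)$. For every Schwartz function $\phi$ on $\R^3$, the function $\langle\tu(t),\phi\rangle$ is $C^2$ on this interval, with first derivative $\langle\tu_t,\phi\rangle$ and
\begin{equation}\label{eq:tested}
\frac{d^2}{dt^2}\langle\tu,\phi\rangle=\langle\tu,\Delta\phi\rangle+\langle\tu^5,\phi\rangle .
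\end{equation}
In particular $\Box\tu=\tu^5$ in the sense of distributions.
\end{lem}

\begin{proof}
Weak continuity follows from \eqref{eq:dkm}, because $W_\lambda\rightharpoonup0$ in $\dot H^1$ as $\lambda\to\infty$. Hence $\tu(t)$ is locally bounded in $L^6$ and, by Rellich's theorem, continuous in $L^5_{\mathrm{loc}}$. So $\langle\tu,\phi\rangle$, $\langle\tu_t,\phi\rangle$ and the right side of \eqref{eq:tested} are continuous functions of $t$. Away from the isolated times $T_i$, each of them is the derivative of the preceding one. By the mean value theorem the same is true at the $T_i$.
\end{proof}

\section{Termination and comparison: general case}

We need two general facts. The first was observed in \cite{KW}, and we include its proof.

\begin{lem}\label{lem:typeI}
If $\Tt<\infty$, then
\begin{equation}\label{eq:typeI}
\limsup_{t\nearrow\Tt}\Ef(\tu)(t)=+\infty .
\end{equation}
\end{lem}

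\begin{proof}
If there are finitely many $T_i$, the last one is a type I time and we are done. Suppose there are infinitely many. For fixed $f\in\dot H^1$, the integrals of $\nabla W_\lambda\cdot\nabla f$, $W_\lambda|f|^5$ and $W_\lambda^5|f|$ tend to zero as $\lambda\to\infty$, by weak convergence. By scaling, the same holds for two bubbles whose scales separate. So the cross terms in the energy of \eqref{eq:dkm} vanish in the limit, and each restart lowers $E$ by at least $E(W)=\frac13\|\nabla W\|_{L^2}^2>0$. Thus $E(\tu)(T_i)\to-\infty$. Sobolev's inequality gives $E\geq-C\Ef^3$, and \eqref{eq:typeI} follows.
\end{proof}

The second is a comparison principle. Let $\cE=(4\pi t)^{-1}\,dS_{\{|x|=t\}}\,dt$, $t>0$, be the forward fundamental solution of $\Box$. It is a \emph{positive} measure on the forward light cone, and it obeys the Strichartz estimate \cite{GV}
\begin{equation}\label{eq:str}
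\|\cE*F\|_{L^5_tL^{10}_x}\leq C\|F\|_{L^1_tL^2_x}.
\end{equation}
Call a function $p$ \emph{admissible} on $[0,T)$ if $p[t]$ is weakly continuous in $\cH$, $\Box p$ is integrable on compact subsets of $[0,T)\times\R^3$, and for each $t_0\in[0,T)$ we have $p\in L^5([t_0,t_0+\tau];L^{10})$ for some $\tau>0$. Admissible functions form a vector space, which contains the time independent Schwartz functions. It also contains the canonical evolutions with $\Tt\geq T$, by Lemma \ref{lem:weak} and because the last condition only looks to the right of $t_0$.

\begin{lem}\label{lem:comp}
Let $p,q$ be admissible on $[0,T)$, with $p[0]=q[0]$, $\Box p\geq p^5$ and $\Box q\leq q^5$. Then $p(t)\geq q(t)$ for all $t\in[0,T)$.
\end{lem}

\begin{proof}
Put $z=p-q$, $z_-=\max(-z,0)$ and $Q=5(p^4+q^4)$, so that
\[
\Box z\geq p^5-q^5\geq-Qz_- .
\]
Extend these functions by zero to $t<0$. As $z[0]=0$, this creates no boundary terms in $\Box z$, and therefore $z=\cE*\Box z$ for $t<T$. The positivity of $\cE$ now gives
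\[
0\leq z_-\leq\cE*(Qz_-).
\]
Let $t_0\in[0,T]$ be maximal with $z_-=0$ a.e.\ in $\{t<t_0\}$, and suppose that $t_0<T$. On $I=[t_0,t_0+\tau]$, the estimate \eqref{eq:str} and H\"older's inequality yield
\[
\|z_-\|_{L^5(I;L^{10})}\leq C\big(\|p\|^4_{L^5(I;L^{10})}+\|q\|^4_{L^5(I;L^{10})}\big)\,\|z_-\|_{L^5(I;L^{10})}.
\]
For small $\tau$ these norms are finite and the prefactor is less than $1$. Then $z_-=0$ on $I$, contrary to the choice of $t_0$. So $z\geq0$ a.e., and by weak continuity $z(t)\geq0$ for every $t$.
\end{proof}

\section{Termination and comparison: data above $\Sigma$}\label{sec:above}

We begin by recalling the manifold $\Sigma$. The operator $-\Delta-5W^4$ has one negative eigenvalue $-k^2$, with a positive radial Schwartz eigenfunction $g$. We normalise $\int g\,dx=1$ and write the eigenvalue equation as
\begin{equation}\label{eq:g}
-\Delta g=Vg,\qquad V:=5W^4-k^2 .
\end{equation}
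Fix $R>1$, and let $\eps>0$ be sufficiently small. Consider radial pairs $(\varphi_0,\varphi_1)$ supported in $B(0,R)$, of norm less than $\eps$ in $H^3\times H^2$, with $\langle k\varphi_0+\varphi_1,g\rangle=0$. By \cite[Theorem 1 and Definition 3]{KS}, restated in the present scaling in \cite[Sections 1 and 2.2]{KNS3}, each pair determines a number $h=O(\eps^2)$ such that the solution $v$ with data $\sigma=(W+\varphi_0+hg,\varphi_1)$ exists for all $t\geq0$ and satisfies
\[
|v(t,x)-W_{\lambda(t)}(x)|\leq C\eps(1+|x|)^{-1},\qquad|\lambda(t)-1|\leq C\eps .
\]
These data $\sigma$ make up $\Sigma$, and the data \emph{above} $\Sigma$ are $\sigma+\delta(g,0)$ with $\delta>0$.

Since $W$ is comparable to $(1+|x|)^{-1}$, these bounds give $v\geq(1-C\eps)W$. Since $W\leq1$, for small $\eps$ we obtain
\begin{equation}\label{eq:H}
v\geq0\quad\text{and}\quad5v^4\geq V\qquad\text{on }[0,\infty)\times\R^3 .
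\end{equation}
This is all that we use about $\Sigma$. The following statement therefore contains \cite[Theorem 4.1]{KW}.

\begin{thm}\label{thm:main}
Let $v$ be a radial solution on $[0,\infty)$ satisfying \eqref{eq:H}; for instance, let $v[0]\in\Sigma$. For every $\delta>0$, the canonical evolution $\tu$ of $v[0]+\delta(g,0)$ has
\[
\Tt\leq C\delta^{-2}<\infty,
\]
with $C$ an absolute constant, and it satisfies \eqref{eq:typeI}.
\end{thm}

\begin{proof}
By \eqref{eq:H} and the binomial theorem,
\begin{equation}\label{eq:key}
(v+w)^5-v^5\geq Vw+w^5\qquad\text{whenever }w\geq0 .
\end{equation}
We use this inequality twice. First, taking $w=\delta g$ and using \eqref{eq:g},
\[
\Box(v+\delta g)=v^5+V\delta g\leq(v+\delta g)^5 .
\]
Since $v+\delta g$ and $\tu$ have the same data, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:lower}
\tu-v\geq\delta g>0\qquad\text{on }[0,\Tt).
\end{equation}

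We may therefore take $w=\tu-v$ in \eqref{eq:key}. Set $y(t)=\langle w(t),g\rangle$. Applying \eqref{eq:tested} to $\tu$ and to $v$, and then \eqref{eq:g}, \eqref{eq:key} and Jensen's inequality, we find
\[
\ddot y=\big\langle(v+w)^5-v^5-Vw,\,g\big\rangle\geq\langle w^5,g\rangle\geq y^5
\qquad\text{on }[0,\Tt).
\]
Moreover $\dot y(0)=0$, and $y\geq y_0:=y(0)=\delta\|g\|_{L^2}^2>0$ by \eqref{eq:lower}. Hence $\dot y>0$ for $t>0$. Multiplying by $\dot y$ and integrating gives $3\dot y^2\geq y^6-y_0^6$, so that
\[
\Tt\leq\int_{y_0}^\infty\frac{\sqrt3\,ds}{\sqrt{s^6-y_0^6}}=C\delta^{-2}.
\]
Finally, \eqref{eq:typeI} follows from Lemma \ref{lem:typeI}.
\end{proof}

\begin{rem}
We did not assume that the solution with data $v[0]+\delta(g,0)$ blows up. Since $T_1\leq\Tt$, the argument also reproves the blow up half of \cite[Theorem 1.1]{KNS3}, with no upper bound on $\delta$.
\end{rem}

\section{Termination and comparison: the first singularity}\label{sec:first}

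The comparison principle also shows that the weak continuation is rarely needed. This confirms the genericity conjecture of \cite{KW} on each half-line $\{\sigma+\delta(g,0):\delta>0\}$, although we do not exclude exceptional values of $\delta$. The argument is modelled on the theory of complete blow up for the heat equation \cite{BC,LT}. Fix $v$ as in Theorem \ref{thm:main}, and write $T_1(\delta)$ and $\Tt(\delta)$ for the times attached to the data $v[0]+\delta(g,0)$.

\begin{thm}
If $0<\delta'<\delta$, then $\Tt(\delta)\leq T_1(\delta')$. Consequently, for all but countably many $\delta>0$, the solution with data $v[0]+\delta(g,0)$ has a type I singularity at $T_1(\delta)$.
\end{thm}

\begin{proof}
Let $\tu$ be the canonical evolution for $\delta$, and $u$ the solution for $\delta'$. Both are nonnegative by \eqref{eq:H} and \eqref{eq:lower}. Suppose that $T:=T_1(\delta')<\Tt(\delta)$, and put $\theta=\delta'/\delta<1$. The function $p=(1-\theta)v+\theta\tu$ has the same data as $u$, and $\Box p\geq p^5$ because $s^5$ is convex for $s\geq0$. By Lemma \ref{lem:comp},
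\begin{equation}\label{eq:upper}
0\leq u\leq(1-\theta)v+\theta\tu\qquad\text{on }[0,T).
\end{equation}
The right side is bounded in $L^6$ on $[0,T]$. By conservation of energy $\Ef(u)$ is then bounded, so $u$ obeys \eqref{eq:dkm}.

Take $t_n\nearrow T$, put $\mu_n=\lambda_1(t_n)$, and apply the rescaling $f\mapsto\mu_n^{-1/2}f(\cdot/\mu_n)$ to \eqref{eq:upper} at time $t_n$. The rescaled $u$ converges weakly to $\kappa_1W$, so $\kappa_1=1$. The rescaled $v$ converges weakly to $0$. At time $T$, the function $\tu$ either is continuous in $\dot H^1$ or has its own decomposition \eqref{eq:dkm}, with separated scales. So along a subsequence the rescaled $\tu$ has a weak limit $Z$ which is $0$ or a single bubble $\pm W_\nu$. We obtain $0<W\leq\theta Z$. This is impossible, because $\|Z\|_{L^6}\leq\|W\|_{L^6}$.

The open intervals $(T_1(\delta),\Tt(\delta))$ are therefore pairwise disjoint, and only countably many of them are nonempty. For every other $\delta$, the time $T_1(\delta)=\Tt(\delta)$ is finite by Theorem \ref{thm:main} and is not of type II.
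\end{proof}

\end{document}
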